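\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cellwise regular approximation\\ beyond retract rational targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilski and Kucharz proved that a $\C^l$ map from an algebraic polyhedron to a uniformly retract rational real variety can be approximated by $\C^k$ maps that are regular on every cell. We characterize the nonsingular targets with this property by a lifting condition, and show that they need not be retract rational. The new targets include homogeneous spaces that are not retract rational even over $\CC$, and all nonsingular unirational surfaces outside two birational families. For a compact irreducible nonsingular surface whose number of connected components is not $4$ or $5$, the property is equivalent to unirationality. The cells of the source need not be biregular images of simplices. For retract rational targets we also allow noncontractible cells, and prove that approximability can be tested on each cell separately.
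\end{abstract}

\section{Introduction}\label{intro}

Real algebraic varieties and regular maps are understood as in \cite{BCR}. Every such variety is isomorphic to an algebraic subset of some $\R^m$. Topological terms refer to the Euclidean topology unless the Zariski topology is named. A nonsingular variety may have irreducible components of different dimensions. A map from an arbitrary set $C\subset\R^n$ to an algebraic set $Y\subset\R^m$ is \emph{regular} if its components are quotients of polynomials whose denominators have no zero on $C$.

Let $\K$ be a finite family of compact subsets of $\R^n$, with union $|\K|$, and let $Y$ be nonsingular. A map $f:|\K|\to Y$ is \emph{$\K$-regular} if it is regular on each member of $\K$. It is of \emph{class $\C^l$} if it extends to a $Y$-valued $\C^l$ map near $|\K|$. For integers $0\le l\le k$, we say that $f$ can be \emph{approximated in the $\C^l$ topology by $\K$-regular maps of class $\C^k$} if the following holds. For every such extension $\varphi$ and every $\varepsilon>0$, there is a $Y$-valued $\C^k$ map $\psi$ near $|\K|$ such that $\psi|_{|\K|}$ is $\K$-regular and all derivatives of $\psi-\varphi$ of order at most $l$ have norm less than $\varepsilon$ on $|\K|$.

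Adapting Gromov's sprays \cite{Gro}, Bochnak and Kucharz \cite{BoK} showed that a smooth map into a homogeneous space can be approximated by regular maps once it is homotopic to one. Further targets with this property are studied in \cite{BaK}. Piecewise-regular maps \cite{Ku,BK0} remove the homotopy obstruction for uniformly rational targets, but their pieces depend on the map being approximated. In \cite{BK}, Bilski and Kucharz fix the pieces in advance. They work with \emph{algebraic complexes}: finite families of biregular images of simplices, closed under passing to faces, in which any two members meet in a union of common faces.

An irreducible variety is \emph{retract rational} if some nonempty Zariski open subset of it is a regular retract of a Zariski open subset of an affine space. A variety covered by such subsets is \emph{uniformly retract rational}. By Banecki's results \cite{Ban1,Ban2}, the latter condition means exactly that the variety is nonsingular and its irreducible components are retract rational.

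The main result of \cite{BK}, Theorem 1.4 there, says that if $\K$ is an algebraic complex, $Y$ is uniformly retract rational and $0\le l\le k$, then every $\C^l$ map $|\K|\to Y$ can be approximated in the $\C^l$ topology by $\K$-regular maps of class $\C^k$. In the other direction, an irreducible target with this property is unirational \cite[Observation 1.6]{BK}. The proof of the theorem uses a strong dominating spray on $Y$, and such sprays exist only on uniformly retract rational varieties \cite[Theorem 2.6]{Ban1}. We get past this restriction by lifting the map to a different auxiliary variety over each cell. We also enlarge the class of sources.

\begin{df}\label{def-complex}
A \emph{Zariski complex} in $\R^n$ is a finite family $\K$ of nonempty compact semialgebraic sets, called \emph{cells}, such that:
\begin{itemize}
\item[(i)] the intersection of two cells is a union of cells;
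\item[(ii)] a cell contained in a cell $C$ (a \emph{face} of $C$) is Zariski closed in $C$;
\item[(iii)] two faces of the same cell are disjoint or meet in a cell.
\end{itemize}
\end{df}

Algebraic complexes and complexes of convex polytopes are Zariski complexes with contractible cells. So is the subdivision of the surface $x^4+y^4+z^4=1$ by the coordinate planes. Its triangles are not biregular images of simplices, since the surface is not rational. Any finite family of nonempty compact semialgebraic sets in which $C\cap D$ is always Zariski closed in $C$ becomes a Zariski complex when all nonempty intersections are added.

\begin{df}\label{def-lift}
Let $\K$ be a Zariski complex, $Y$ a nonsingular variety, and $f:|\K|\to Y$ a continuous map. A \emph{rational lifting} of $f$ consists of uniformly retract rational varieties $X_C$, regular submersions $\pi_C:X_C\to Y$ and continuous maps $f_C:C\to X_C$ for $C\in\K$, together with regular maps $\alpha_{CF}:X_F\to X_C$ for cells $F\subset C$, such that
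\begin{gather*}
\alpha_{CC}=\mathrm{id},\qquad \alpha_{CF}\circ\alpha_{FG}=\alpha_{CG},\qquad \pi_C\circ\alpha_{CF}=\pi_F,\\
\pi_C\circ f_C=f|_C,\qquad \alpha_{CF}\circ f_F=f_C|_F .
\end{gather*}
\end{df}

Our main result identifies the targets for which the conclusion of the Bilski--Kucharz theorem holds.

\begin{theorem}\label{main}
For a nonsingular real algebraic variety $Y$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] For every algebraic complex $\K$, every $\C^1$ map $|\K|\to Y$ can be approximated in the $\C^1$ topology by $\K$-regular maps of class $\C^1$.
\item[\rm(b)] For every Zariski complex $\K$ with contractible cells and all integers $0\le l\le k$, every $\C^l$ map $|\K|\to Y$ can be approximated in the $\C^l$ topology by $\K$-regular maps of class $\C^k$.
\item[\rm(c)] For every Zariski complex $\K$ with contractible cells, every continuous map $|\K|\to Y$ has a rational lifting.
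\end{itemize}
\end{theorem}

When these conditions hold, we say that $Y$ has the \emph{cellular approximation property}. Condition (c) involves no approximation, and it leads to the following geometric criterion.

\begin{theorem}\label{powers}
Let $\pi:X\to Y$ be a surjective regular submersion of nonsingular varieties which is a topologically locally trivial fibration. Assume that the fiber powers
$$X,\qquad X\times_YX,\qquad X\times_YX\times_YX,\qquad\dots$$
are uniformly retract rational. Then $Y$ has the cellular approximation property.
\end{theorem}

The case $\pi=\mathrm{id}$ contains the theorem of \cite{BK}. The next two corollaries supply targets to which that theorem does not apply. Call a surface \emph{exceptional} if it is birational to a real del Pezzo surface of degree $1$ or $2$ and real Picard rank one. The real loci of these del Pezzo surfaces have five and four connected components, respectively.

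\begin{corollary}\label{surfaces}
An irreducible nonsingular real algebraic surface that is not exceptional has the cellular approximation property if and only if it is unirational. In particular, this equivalence holds for every compact irreducible nonsingular surface whose number of connected components is not $4$ or $5$.
\end{corollary}

A compact nonsingular retract rational variety is connected \cite[Observation 6.1]{Ban1}. Corollary~\ref{surfaces} covers all nonsingular cubic surfaces, and conic bundles over the projective line with any number of components.

\begin{corollary}\label{homog}
Let a linear real algebraic group $G$ act regularly and transitively on a variety $Y$, with isotropy group $H$. If the Zariski identity components of $G$ and $H$ are retract rational, then $Y$ has the cellular approximation property.
\end{corollary}

For instance, each of $G$ and $H$ may be finite, a torus, a general linear, orthogonal or unitary group, or a product of such groups. Example~\ref{saltman} gives a compact connected $Y$ of this kind that is not retract rational.

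For the targets considered in \cite{BK}, we can drop contractibility and determine exactly which maps are approximable.

\begin{theorem}\label{local}
Let $\K$ be any Zariski complex, $Y$ a uniformly retract rational variety, and $0\le l\le k$ integers. A $\C^l$ map $f:|\K|\to Y$ can be approximated in the $\C^l$ topology by $\K$-regular maps of class $\C^k$ if and only if $f|_C$ is homotopic to a regular map for every $C\in\K$.
\end{theorem}

\begin{example}
Condition (ii) of Definition~\ref{def-complex} cannot be omitted. Cover $\mathbb S^1$ by three closed arcs without a common point, any two of which meet in a nondegenerate arc. Let $\K$ consist of all products $A\times A'$, where each factor is one of these six arcs. Then (i) and (iii) hold, and the cells are contractible. Since the cells are Zariski dense in the torus, every $\K$-regular map $\mathbb S^1\times\mathbb S^1\to\mathbb S^2$ is regular, and hence null homotopic \cite[Theorem 13.5.1]{BCR}.
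\end{example}

We do not settle whether every nonsingular unirational variety has the cellular approximation property. In dimension two, only the exceptional surfaces remain undecided. They are unirational by the work of Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}.

Section~\ref{sec-ex} deduces Theorem~\ref{powers} and the two corollaries from Theorem~\ref{main}. Section~\ref{sec-int} contains the interpolation results used in Section~\ref{sec-proof} to prove Theorems~\ref{main} and \ref{local}. These last two sections do not depend on Section~\ref{sec-ex}.

\section{Varieties with the cellular approximation property}\label{sec-ex}

Products, disjoint unions and Zariski open subsets of uniformly retract rational varieties are again uniformly retract rational. We use this without comment.

\begin{proof}[Proof of Theorem~\ref{powers}]
We verify condition (c). Since each cell $D$ is compact and contractible, $f|_D$ has a continuous lift $g_D:D\to X$. For a cell $C$, let $X_C$ be the fiber product over $Y$ of copies of $X$ indexed by the cells $D\supset C$. Let $\pi_C$ be its projection to $Y$, and put $f_C=(g_D|_C)_{D\supset C}$. If $F\subset C$, then every cell containing $C$ contains $F$, so forgetting factors defines $\alpha_{CF}:X_F\to X_C$. These data form a rational lifting of $f$.
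\end{proof}

\begin{proof}[Proof of Corollary~\ref{homog}]
The orbit map $G\to Y$ is regular and is a smooth principal $H$-bundle. Its $j$-th fiber power is biregularly isomorphic to $G\times H^{j-1}$. The irreducible components of $G$ and $H$ are translates of the identity components, so Theorem~\ref{powers} applies.
\end{proof}

\begin{example}\label{saltman}
By Saltman \cite{Sal}, there is a finite group $\Gamma$ of odd order such that the quotient of a faithful complex representation by $\Gamma$ is not retract rational. Embed $\Gamma$ in $\mathrm U(n)$, and let $Y$ be the real locus of the algebraic quotient of $\mathrm U(n)$ by $\Gamma$. A $\Gamma$-orbit of complex points that is stable under conjugation contains a real point, because its cardinality is odd. Thus $Y=\mathrm U(n)/\Gamma$ is a compact connected homogeneous space. The group $\mathrm U(n)$ is rational by the Cayley transform, so $Y$ has the cellular approximation property. Its complexification $\mathrm{GL}_n(\CC)/\Gamma$ is birational to the quotient of the space of $n\times n$ matrices by $\Gamma$, and is therefore not retract rational.
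\end{example}

Condition (c) also shows that the property passes to blow-ups and Zariski open subsets.

\begin{proposition}\label{modif}
Let $\beta:Y'\to Y$ be a regular map of nonsingular varieties which maps a Zariski dense, Zariski open set $U'\subset Y'$ isomorphically onto a Zariski open set $U\subset Y$. If $Y$ has the cellular approximation property, then so does $Y'$.
\end{proposition}

\begin{proof}
Given $f':|\K|\to Y'$ as in (c), take a rational lifting of $\beta\circ f'$ and put $X'_C=X_C\times_YY'$. As $\pi_C$ is a submersion, $X'_C$ is nonsingular and $X'_C\to Y'$ is a submersion. The set $U'$ is dense in $Y'$ in the Euclidean topology, so its preimage is dense in $X'_C$. This preimage is isomorphic to $\pi_C^{-1}(U)$. Hence all irreducible components of $X'_C$ are retract rational, and $X'_C$ is uniformly retract rational by \cite{Ban2}. The maps $\alpha_{CF}\times\mathrm{id}$ and $(f_C,f'|_C)$ complete a rational lifting of $f'$.
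\end{proof}

The next lemma combines two classical devices. One is a base change with small real image, as used for the unirationality of real conic bundles (see \cite{Isk}). The other is a torsor of the kind studied by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} on Ch\^atelet surfaces. We identify $\CC$ with $\R^2$.

\begin{lemma}\label{conic}
Let $Q(t)=-(t-a_1)\cdots(t-a_{2s})$ with real $a_1<\dots<a_{2s}$. Then the surface
$$Y_Q=\{(t,\zeta)\in\R\times\CC:|\zeta|^2=Q(t)\}$$
has the cellular approximation property.
\end{lemma}

\begin{proof}
Fix a connected component $\Sigma$ of $Y_Q$. It lies over an interval $[a,b]=[a_{2i-1},a_{2i}]$. Choose $a'<a$ and $b'>b$ so that $[a',b']$ contains no further root of $Q$. The function $(a'+b'w^2)/(1+w^2)$ maps $\mathbb P^1(\R)$ onto $[a',b']$. The preimage of $[a,b]$ consists of two disjoint arcs, each mapped diffeomorphically. After a projective change of the variable $w$, we obtain a function $\varphi$ for which these arcs are $[0,1]$ and $[-\infty,-c]$, with $c>0$.

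On $\R$, the function $Q\circ\varphi$ has no poles, and its zeros are the simple zeros $0,1,-c$. Its quotient by $w(1-w)(w+c)$ is therefore a positive rational function without zeros or poles on $\R$. Factoring it over $\CC$, we get
$$Q(\varphi(w))=|g(w)|^2\,w(1-w)(w+c),$$
where $g\in\CC(w)$ has no zeros or poles on $\R$. Put
$$X=\{z\in\CC^3:|z_1|^2+|z_2|^2=1,\ |z_3|^2=|z_1|^2+c\},$$
write $w=|z_1|^2$, and define a regular map
$$\pi:X\to Y_Q,\qquad \pi(z)=\bigl(\varphi(w),\,g(w)z_1z_2z_3\bigr).$$

Let $\mathbb T=\{u\in(\mathbb S^1)^3:u_1u_2u_3=1\}$ act on $X$ coordinatewise. A point $(t,\zeta)\in\Sigma$ determines $w\in[0,1]$ smoothly. Where $w\ne0$, a point above it is given by arbitrary $z_1,z_3$ of moduli $\sqrt w,\sqrt{w+c}$, with $z_2=\zeta/(g(w)z_1z_3)$. Where $w\ne1$, the same holds with the roles of $z_1$ and $z_2$ exchanged. So $\pi$ is a smooth principal $\mathbb T$-bundle over $\Sigma$. The bijection
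$$X\times\mathbb T\to X\times_{Y_Q}X,\qquad (z,u)\mapsto(z,uz),$$
is biregular. Indeed, on each of the Zariski open sets $w\ne0$ and $w\ne1$, two of the $u_i$ are quotients of coordinates, and they determine the third. The $j$-th fiber power of $\pi$ is thus isomorphic to $X\times\mathbb T^{j-1}$, and $\mathbb T\cong\mathbb S^1\times\mathbb S^1$.

The variety $X$ is nonsingular and connected, hence irreducible. On $X\times(\CC\setminus\{0\})$, with last coordinate $\mu$, use the coordinates $\mu$ and
$$\xi=\bigl(\mu z_1,\ \mu(z_2-1),\ \mu(z_3-\sqrt c)\bigr).$$
The equations of $X$ become
$$2\operatorname{Re}(\bar\mu\xi_2)=-|\xi_1|^2-|\xi_2|^2,\qquad
2\sqrt c\,\operatorname{Re}(\bar\mu\xi_3)=|\xi_1|^2-|\xi_3|^2.$$
When $\operatorname{Im}(\bar\xi_2\xi_3)\ne0$, this real linear system has a unique solution $\mu$, which is nonzero and regular in $\xi$. Hence $X\times\R^2$ is rational. It follows that $X$ is retract rational, and so uniformly retract rational.

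Now apply Theorem~\ref{powers} to the disjoint union of the maps $\pi$ constructed for the $s$ components of $Y_Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
Unirationality is necessary by \cite[Observation 1.6]{BK}. Conversely, let $Y$ be unirational. It is a Zariski open subset of $V(\R)$ for some nonsingular projective surface $V$ over $\R$, and $V$ is geometrically rational by Castelnuovo's theorem. Let $V\to V_0$ be a birational morphism onto a minimal surface.

By Comessatti's classification \cite[Section 3]{BM}, either $V_0$ is rational, or it is a del Pezzo surface of degree $1$ or $2$ and Picard rank one, or it is a minimal conic bundle over $\mathbb P^1$ with $2s\ge4$ singular fibers. In the first case $Y$ is uniformly retract rational. The second case is excluded by hypothesis. In the third case, $V_0(\R)$ is biregularly isomorphic to some $Y_Q$ by Blanc and Mangolte \cite[Section 4]{BM}, so Lemma~\ref{conic} and Proposition~\ref{modif} apply.

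Finally, if $Y$ is compact, then $Y=V(\R)$, and the number of its connected components is a birational invariant. This proves the last assertion.
\end{proof}

\section{Approximation with interpolation on cells}\label{sec-int}

We use the following consequence of Whitney's extension theorem.

\begin{proposition}[{\cite[Proposition 3.8]{BK}}]\label{whitney}
For a finite family $\mathcal F$ of compact semialgebraic subsets of $\R^n$ and an integer $k\ge0$, there is an integer $p$ with the following property. Let $g_A$ be a $\C^\infty$ function near $A$, for each $A\in\mathcal F$. If $g_A$ and $g_{A'}$ have the same $p$-jets on $A\cap A'$ for all $A,A'\in\mathcal F$, then some $\C^k$ function on $\R^n$ has the same $k$-jets as $g_A$ on each $A$.
\end{proposition}

Let $\K$ be a Zariski complex in $\R^n$, and put $S=|\K|$. By Definition~\ref{def-complex}(i), each point of $S$ lies in a smallest cell. We first construct additional coordinates in which the cells are cut out by coordinate subspaces.

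\begin{lemma}\label{lambda}
For every $p\ge0$ there are polynomial maps $\lambda^C=(\lambda^C_F)_{F\in\K}:\R^n\to\R^{\K}$, $C\in\K$, with nonnegative components, such that:
\begin{itemize}
\item[\rm(1)] $\lambda^C_F=0$ if $F\not\subset C$;
\item[\rm(2)] $\lambda^C$ and $\lambda^D$ have the same $p$-jets on $C\cap D$;
\item[\rm(3)] $\lambda^C_F(x)>0$ if $x\in C$ and $F$ is the smallest cell containing $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For each cell $G$, choose a polynomial $q_G$ whose zero set is the Zariski closure of $G$. Let $\lambda_F$ be the product of the $q_G^{2p+2}$ over all cells $G$ such that $F\not\subset G$ and $F\cup G$ is contained in a cell. Put $\lambda^C_F=\lambda_F$ if $F\subset C$, and $\lambda^C_F=0$ otherwise.

If $G\subset C$, every component of $\lambda^C-\lambda^G$ is divisible by $q_G^{2p+2}$. As $C\cap D$ is a union of cells, this gives (2). For (3), suppose that a factor $q_G$ of $\lambda_F$ vanishes at $x$, and let $D$ be a cell containing $F\cup G$. Since $G$ is Zariski closed in $D$, we get $x\in G$. Thus $F\subset G$, a contradiction.
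\end{proof}

The restrictions $\lambda^C|_C$ define a continuous map $\lambda:S\to\R^\K$. Let $\widehat S\subset\R^n\times\R^\K$ be its graph, and let $\widehat C$ be the part of the graph over $C$. By (1) and (3),
\begin{equation}\label{graph}
\widehat C=\{(x,t)\in\widehat S: t_F=0\text{ for all }F\not\subset C\}.
\end{equation}
We identify maps on $C$ with maps on $\widehat C$.

We shall interpolate modulo ideals, with an auxiliary parameter $v$. Let $B\subset\R^m$ be a closed ball centered at $0$; we also allow the parameter to be absent, in which case $B$ is a point. For a compact space $Z$ and a subset $X$ of a Euclidean space, let $\E(Z,X)$ be the space of continuous maps $u:Z\times B\to X$ having continuous first derivatives in $v\in B$. Its topology is given by the norm
$$\|u\|_Z=\max_{Z\times B}\,(|u|+|\partial_vu|).$$
Composition with a smooth map is continuous for this topology. If $Z$ lies in a Euclidean space, polynomial maps are dense in $\E(Z,\R^q)$, by a partition of unity on $Z$ and the Weierstrass theorem.

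Let $\OO$ be the localization of $\R[x,t,v]$ at the polynomials without zeros on $\widehat S\times B$. By an \emph{ideal} we always mean an ideal of $\OO$ generated by polynomials in $(x,t)$ alone. Sums and finite intersections of such ideals are of the same kind, since $\OO$ is flat over $\R[x,t]$. The zero set of an ideal $I$ has the form $Z(I)\times B$ with $Z(I)\subset\widehat S$. Let $\vartheta_I$ be the sum of the squares of finitely many polynomials in $(x,t)$ that generate $I$.

For an algebraic set $X\subset\R^a$, let $X(\OO/I)$ be the set of $a$-tuples in $\OO/I$ that satisfy all polynomial equations of $X$. Each such tuple defines an element of $\E(Z(I),X)$. If $b\in\OO$ has no zero on $Z(I)\times B$, then $b^2+\vartheta_I$ is a unit, so $b$ is invertible modulo $I$. A tuple with values in a Zariski open set $W\subset X$ therefore defines a homomorphism from the ring of regular functions on $W$ to $\OO/I$. Consequently, regular maps on $W$ can be applied to such tuples, and identities between regular maps remain valid modulo $I$.

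By \cite[Theorem 2.6]{Ban1}, a uniformly retract rational variety $X$ has a \emph{strong dominating spray}. This consists of Zariski open sets $M\subset X\times\R^q$ and $N\subset X\times X$, containing $X\times\{0\}$ and the diagonal respectively, and regular maps $\sigma:M\to X$ and $\tau:N\to\R^q$ such that
$$\tau(y,y)=0,\qquad (y,\tau(y,z))\in M,\qquad \sigma(y,\tau(y,z))=z$$
for all $y\in X$ and $(y,z)\in N$. The next lemma adapts the argument of \cite[Section 4]{Ban1} to ideals and parameters.

\begin{lemma}\label{ext}
Let $X$ be a uniformly retract rational algebraic set and $I$ an ideal. Suppose that $u\in\E(Z(I),X)$ is joined by a path in $\E(Z(I),X)$ to an element of $X(\OO/I)$.
\begin{itemize}
\item[\rm(1)] The map $u$ is a limit of elements of $X(\OO/I)$.
\item[\rm(2)] For every ideal $I'\supset I$ and every $\varepsilon>0$, there is $\delta>0$ such that each $\psi\in X(\OO/I')$ with $\|\psi-u\|_{Z(I')}<\delta$ is the reduction of some $\varphi\in X(\OO/I)$ with $\|\varphi-u\|_{Z(I)}<\varepsilon$.
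\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose points $u_0,\dots,u_e=u$ on the path such that $u_0$ comes from $X(\OO/I)$ and each $(u_i,u_{i+1})$ takes values in $N$. If $g\in X(\OO/I)$ is close to $u_i$ and a polynomial map $P$ is close to $\tau(u_i,u_{i+1})$, then $\sigma(g,P)\in X(\OO/I)$ is close to $u_{i+1}$. Use induction on $i$.

(2) Choose $\eta>0$ such that $\sigma(g,h)$ is defined and within $\varepsilon$ of $u$ whenever $g$ is $X$-valued, $\|g-u\|_{Z(I)}<\eta$ and $\|h\|_{Z(I)}<\eta$. Choose $\delta\in(0,\eta)$ such that $\tau(g,\psi)$ is defined and has norm less than $\eta$ whenever $g,\psi\in\E(Z(I'),X)$ are within $\delta$ of $u$.

By (1), there is $g\in X(\OO/I)$ within $\delta$ of $u$. Given $\psi$, lift $\tau(g,\psi)\in(\OO/I')^q$ to $h\in\OO^q$. For $c>0$, the tuple
$$h_c=\frac{h}{1+c\,\vartheta_{I'}}$$
is congruent to $h$ modulo $I'$. The polynomial $\vartheta_{I'}$ does not depend on $v$ and is positive on $\widehat S\setminus Z(I')$. By compactness, $\|h_c\|_{Z(I)}<\eta$ for large $c$. Then $\varphi=\sigma(g,h_c)$ is within $\varepsilon$ of $u$, and its reduction modulo $I'$ is $\sigma(g,\tau(g,\psi))=\psi$.
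\end{proof}

We can now approximate a compatible system of maps whose target varies with the cell.

\begin{proposition}\label{system}
Assume that the cells of $\K$ are contractible. Let $X_C$, $C\in\K$, be uniformly retract rational algebraic sets, and let $\alpha_{CF}:X_F\to X_C$, $F\subset C$, be regular maps with $\alpha_{CC}=\mathrm{id}$ and $\alpha_{CF}\circ\alpha_{FG}=\alpha_{CG}$. Let $u_C\in\E(C,X_C)$ satisfy $\alpha_{CF}\circ u_F=u_C$ on $F\times B$.

Then for every $p\ge0$ and $\varepsilon>0$ there are $X_C$-valued regular maps $\Psi_C$, defined near $C\times B$ in $\R^n\times\R^m$, such that $\|\Psi_C-u_C\|_C<\varepsilon$, and such that $\Psi_C$ and $\alpha_{CF}\circ\Psi_F$ have the same $p$-jets on $F\times B$ whenever $F\subset C$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lambda} with the given $p$. Let $I_C\subset\OO$ be generated by the coordinates $t_F$ with $F\not\subset C$. By \eqref{graph}, $Z(I_C)=\widehat C$. Let $F,G$ be faces of one cell. If they meet, then $F\cap G$ is a cell and $I_F+I_G=I_{F\cap G}$. If they are disjoint, then $I_F+I_G$ has no zeros, so it equals $\OO$.

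We claim that, for every subfamily $\mathcal L\subset\K$ closed under passing to faces, there are $\varphi_C\in X_C(\OO/I_C)$, $C\in\mathcal L$, arbitrarily close to the $u_C$, with
\begin{equation}\label{compat}
\varphi_C\equiv\alpha_{CF}(\varphi_F)\pmod{I_F}\qquad\text{for }F\subset C.
\end{equation}
We argue by induction on the size of $\mathcal L$. Let $C$ be maximal in $\mathcal L$, and apply the induction hypothesis to $\mathcal L\setminus\{C\}$. For proper faces $F,G$ of $C$, the tuples $\alpha_{CF}(\varphi_F)$ and $\alpha_{CG}(\varphi_G)$ agree modulo $I_F+I_G$. Indeed, either this ideal is $\OO$, or both tuples reduce to $\alpha_{C,F\cap G}(\varphi_{F\cap G})$.

Monomial ideals satisfy $\bigcap_i(I_i+J)=(\bigcap_iI_i)+J$, and localization preserves this identity. We may therefore glue the tuples one at a time. This gives $\psi\in X_C(\OO/I')$, where $I'=\bigcap_{F\subsetneq C}I_F$, which reduces to $\alpha_{CF}(\varphi_F)$ modulo each $I_F$. By the induction hypothesis, $\psi$ can be made arbitrarily close to $u_C$ on $Z(I')$.

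Let $H_s$, $0\le s\le1$, be a homotopy from a constant map to the identity of $C$. The maps $u_C(H_s(x),sv)$ form a path in $\E(C,X_C)$ from a constant to $u_C$. Lemma~\ref{ext}(2) now provides $\varphi_C$; if $C$ has no proper face, use Lemma~\ref{ext}(1). This proves the claim.

Take $\mathcal L=\K$, represent $\varphi_C$ by a tuple $\tilde\varphi_C$ in $\OO$, and put
$$\Psi_C(x,v)=\tilde\varphi_C(x,\lambda^C(x),v).$$
This map is regular near $C\times B$ and close to $u_C$. It takes values in $X_C$, since the substitution $t=\lambda^C(x)$ annihilates $I_C$. For $F\subset C$, \eqref{compat} gives
$$\tilde\varphi_C(x,\lambda^F(x),v)=\alpha_{CF}(\Psi_F(x,v))$$
near $F\times B$. The assertion about jets follows from Lemma~\ref{lambda}(2).
\end{proof}

\section{Rational liftings and approximation}\label{sec-proof}

Let $Y\subset\R^m$ be a nonsingular algebraic set, and let $r$ be the smooth nearest point retraction of a tubular neighborhood onto $Y$. Let $\K$ be a Zariski complex, $S=|\K|$, and $f:S\to Y$ a continuous map. For a small ball $B\subset\R^m$, define $u\in\E(S,Y)$ by
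$$u(x,v)=r(f(x)+v).$$
The purpose of the parameter $v$ is that $f$ factors exactly through every map close to $u$.

\begin{lemma}\label{solve}
For every sufficiently small $B$ there is $\varepsilon>0$ with the following property. If $\Psi\in\E(S,Y)$ and $\|\Psi-u\|_S<\varepsilon$, then there is a continuous map $h$ from $S$ to the interior of $B$ such that
$$\Psi(x,h(x))=f(x)$$
and $\partial_v\Psi(x,h(x))$ maps onto $T_{f(x)}Y$, for all $x\in S$.

Suppose moreover that $\Psi$ is a $Y$-valued $\C^k$ map near $S\times B$ and $f$ is a $Y$-valued $\C^l$ map near $S$, where $k\ge\max(l,1)$. Then $h$ extends to a $\C^l$ solution of the same equation near $S$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the radius of $B$, and let $\Pi_y$ be the orthogonal projection onto $T_yY$. For $y=f(x)$, consider the map $A(v)=\Pi_y(\Psi(x,v)-y)$ on $B\cap T_yY$. When $\Psi=u$, we have $A(0)=0$ and $dA(0)=\mathrm{id}$. By compactness, if first $B$ and then $\varepsilon$ are small, then for all $x\in S$ we have
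$$|A(0)|<\varrho/4,\qquad \|dA-\mathrm{id}\|<1/2\ \text{ on }B\cap T_yY,$$
and $\Psi(x,B)$ lies in a neighborhood of $y$ in $Y$ on which $\Pi_y$ is injective. Thus $v\mapsto v-A(v)$ is a contraction of $B\cap T_yY$ into its interior. Its fixed point $h(x)$ is the unique solution of $\Psi(x,v)=y$ in this set. Uniqueness and compactness give continuity, and the invertibility of $dA$ gives surjectivity.

Under the additional hypotheses, these estimates persist for $(x,y)\in\R^n\times Y$ near the graph of $f|_S$. The resulting solution $v=\eta(x,y)$ is of class $\C^k$, by the implicit function theorem applied to
$$\Pi_y(\Psi(x,v)-y)+(v-\Pi_yv)=0.$$
Put $h(x)=\eta(x,f(x))$.
\end{proof}

\begin{lemma}\label{liftu}
Suppose that $f$ has a rational lifting. If $B$ is small enough, there are $u_C\in\E(C,X_C)$ with $u_C(x,0)=f_C(x)$, $\pi_C\circ u_C=u$, and $\alpha_{CF}\circ u_F=u_C$ on $F\times B$ for $F\subset C$.
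\end{lemma}

\begin{proof}
Suppose that $u_F$ has been constructed for all proper faces $F$ of $C$, and embed $X_C$ as an algebraic subset of $\R^a$. The maps $\alpha_{CF}\circ u_F$ agree on overlaps. They define a continuous map from the union of the proper faces to the Banach space $\C^1(B,\R^a)$. Dugundji's extension theorem extends it to some $w\in\E(C,\R^a)$. After adding $f_C(x)-w(x,0)$, which vanishes on the proper faces, we may assume that $w(x,0)=f_C(x)$.

As $\pi_C$ is a submersion, normal projection onto its fibers gives a smooth map $\rho$ from a neighborhood of the graph of $\pi_C$ in $\R^a\times Y$ to $X_C$, such that
$$\pi_C(\rho(z,y))=y,\qquad\text{and}\qquad \rho(z,\pi_C(z))=z\ \text{ for }z\in X_C.$$
Shrink $B$ and put $u_C=\rho(w,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since algebraic complexes are Zariski complexes with contractible cells, (b) implies (a).

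\medskip\noindent\emph{Proof that (c) implies (b).}
We may assume that $k\ge1$. Let $f$ be a $Y$-valued $\C^l$ map near $S$, and take a rational lifting of $f|_S$. Choose $B$ as in Lemmas~\ref{solve} and \ref{liftu}, and $\varepsilon$ as in Lemma~\ref{solve}. Let $p$ be given by Proposition~\ref{whitney} for $k$ and the family $\{C\times B\}_{C\in\K}$.

Apply Proposition~\ref{system} to the maps $u_C$ of Lemma~\ref{liftu}. We obtain regular maps $\Psi_C$ with $\|\pi_C\circ\Psi_C-u\|_C<\varepsilon$. For every cell $F\subset C\cap D$, both $\pi_C\circ\Psi_C$ and $\pi_D\circ\Psi_D$ have the same $p$-jets as $\pi_F\circ\Psi_F$ on $F\times B$. Proposition~\ref{whitney}, followed by composition with $r$, gives a $Y$-valued $\C^k$ map $\Psi$ near $S\times B$ which equals $\pi_C\circ\Psi_C$ on each $C\times B$.

By Lemma~\ref{solve}, $f(x)=\Psi(x,h(x))$ near $S$, where $h$ is of class $\C^l$ and maps $S$ into the interior of $B$. Let $P$ be a polynomial map close to $h$ in the $\C^l$ topology on a compact neighborhood of $S$. Then
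\begin{equation}\label{formula}
\psi(x)=\Psi(x,P(x))
\end{equation}
is of class $\C^k$ near $S$ and regular on every cell. Its derivatives of order at most $l$ tend to those of $f$, uniformly on $S$, as $P$ tends to $h$.

\medskip\noindent\emph{Proof that (a) implies (c).}
Let $\K$ have contractible cells, and let $f:S\to Y$ be continuous. Choose $B$ and $\varepsilon$ as in Lemma~\ref{solve}, with $f(S)+2B$ contained in the domain of $r$. We shall map $S\times B$ into an algebraic polyhedron and apply (a) there.

\emph{Step 1: the algebraic complex.}
Put $d=n+m$. On $\R^{\K\times\{0,\dots,d\}}$, use coordinates $t_{E,j}$ and write $t_E=\sum_jt_{E,j}$. Let $\Delta_C$ be the simplex spanned by the basis vectors with indices $(E,j)$, $E\subset C$. For $F\in\K$, define the polynomial
$$\mu_F(t)=\Bigl(\sum_{E\subset F}t_E\Bigr)\prod_{G\subsetneq F}\Bigl(\sum_{E\subset F,\ E\not\subset G}t_E\Bigr),$$
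where $E$ and $G$ range over cells. Put $e_C(t)=(t,\mu^C(t))$, where $\mu^C(t)\in\R^\K$ has components $\mu_F(t)$ for $F\subset C$ and $0$ for the other $F$.

Let $F,G$ be faces of $C$ with $F\not\subset G$. Then $\mu_F$ vanishes on $\Delta_G$: the first factor vanishes if $F\cap G=\emptyset$, and otherwise the factor indexed by the cell $F\cap G$ does. Hence $e_C=e_G$ on $\Delta_G$. By Definition~\ref{def-complex}(iii), for each $t\in\Delta_C$ there is a smallest face $G$ of $C$ with $t\in\Delta_G$, and then $\mu_G(t)>0$. So $e_C(t)=e_D(t)$ forces $G\subset D$. Writing $C'=e_C(\Delta_C)$, we conclude that
$$C'\cap D'=\bigcup_{G\subset C\cap D}G'.$$
In the same way, for faces $A$ of $\Delta_C$ and $A'$ of $\Delta_D$, the set $e_C(A)\cap e_D(A')$ is the union of the sets $e_G(A\cap A'\cap\Delta_G)$ over $G\subset C\cap D$. Thus the images of the faces of the $\Delta_C$ under the $e_C$ form an algebraic complex $\K'$.

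\emph{Step 2: the map from $S\times B$.}
Let $a_0,\dots,a_d$ be the vertices of a simplex in $\R^n\times\R^m$ containing $S\times B$, and let $b_0,\dots,b_d$ be its barycentric coordinates. Take $\lambda$ from Lemma~\ref{lambda} with $p=0$, and let $\nu$ be $\lambda$ divided by the sum of its components. Define
$$\omega(x,v)=\bigl(\nu_E(x)\,b_j(x,v)\bigr)_{E,j}.$$
Then $\omega(x,v)\in\Delta_C$ if and only if $x\in C$. The formula $\iota=e_C\circ\omega$ on $C\times B$ defines $\iota\in\E(S,|\K'|)$. The linear map $L(t,\mu)=\sum t_{E,j}a_j$ satisfies $L(\iota(x,v))=(x,v)$. Denote its $\R^m$-component by $L_2$.

In particular, $\iota(\cdot,0)$ embeds $S$ in $|\K'|$, and the preimage of $C'$ is $C$. Each cell $C$ is compact, triangulable and contractible, hence an absolute retract. Extending cell by cell, we obtain a continuous map $\kappa:|\K'|\to S$ with $\kappa(C')\subset C$ and $\kappa(\iota(x,0))=x$.

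\emph{Step 3: approximation.}
Let $f_0$ be a smooth $Y$-valued map near $|\K'|$, uniformly close to $f\circ\kappa$ on $|\K'|$. Let $\theta:\R^m\to2B$ be smooth and equal to the identity on $B$. For $c\ge1$, put
$$f'(z)=r\bigl(f_0(z)+\theta(cL_2(z))\bigr).$$
Then $f'(\iota(x,v/c))=r\bigl(f_0(\iota(x,v/c))+v\bigr)$. As $c\to\infty$, this tends to $r\bigl(f_0(\iota(x,0))+v\bigr)$ in $\E(S,Y)$. We can therefore fix $f_0$ and $c$ so that it is within $\varepsilon/2$ of $u$. By (a), there is a $\K'$-regular $\C^1$ map $g$ so close to $f'$ that
$$\Psi(x,v)=g(\iota(x,v/c))$$
is within $\varepsilon$ of $u$. Let $h$ be given by Lemma~\ref{solve}, and put $f_C(x)=\omega(x,h(x)/c)$ for $x\in C$.

\emph{Step 4: the lifting.}
The map $g\circ e_C$ is regular on $\Delta_C$. It extends to a regular map $\pi_C$ from a Zariski open subset of the affine span of $\Delta_C$ to $Y$. Let $W_C$ be the Zariski open subset on which $\pi_C$ is a submersion. On $C\times B$ we have $\Psi(x,v)=\pi_C(\omega(x,v/c))$. Hence Lemma~\ref{solve} gives $\pi_C\circ f_C=f|_C$ and $f_C(C)\subset W_C$. Put
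$$X_C=\bigcap_{D\supset C}W_D.$$
This is a Zariski open subset of the affine span of $\Delta_C$. It contains $f_C(C)$, because $f_C=f_D|_C$ for $D\supset C$. If $F\subset C$, then $X_F\subset X_C$. Moreover, $\pi_C=\pi_F$ on $X_F$, since the two maps agree on $\Delta_F$, which is Zariski dense in its affine span. With the inclusions as the maps $\alpha_{CF}$, we have a rational lifting of $f$.
\end{proof}

\begin{remark}
Formula \eqref{formula} also gives a rate of approximation. Let $f$ be of class $\C^s$ with $s>l$, and increase $k$ so that $k\ge s$. Then $h$ is of class $\C^s$. By the Jackson theorem of \cite{BBL}, there are polynomial maps of degree at most $j$ whose derivatives of order at most $l$ differ from those of $h$ by $O(j^{l-s})$ on $S$. Since $\Psi$ is fixed, we obtain $\K$-regular $\C^k$ maps with $\C^l$ error $O(j^{l-s})$, given on each cell by quotients of polynomials of degree $O(j)$.
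\end{remark}

\begin{proof}[Proof of Theorem~\ref{local}]
The condition is necessary because sufficiently close maps from a compact space to $Y$ are homotopic.

For the converse, take $p$ from Proposition~\ref{whitney} for $\K$ and $k$. The map $\lambda$ of Section~\ref{sec-int} then extends to a $\C^k$ map on $\R^n$. We use the ring $\OO$ without the parameter $v$. Let $J_C$ be the ideal of all its elements vanishing on $\widehat C$. By \eqref{graph}, $Z(J_C)=\widehat C$. Every regular map $C\to Y$ defines an element of $Y(\OO/J_C)$, so Lemma~\ref{ext} applies to $f|_C$ and $J_C$.

We claim that, for every intersection $J$ of ideals $J_C$, the map $f$ is a uniform limit on $Z(J)$ of elements of $Y(\OO/J)$. For a single ideal, this is Lemma~\ref{ext}(1). Suppose that $\varphi\in Y(\OO/J)$ is close to $f$, and let $C$ be another cell. By Lemma~\ref{ext}(2), the reduction of $\varphi$ modulo $J+J_C$ lifts to an element of $Y(\OO/J_C)$ close to $f$. This element and $\varphi$ agree modulo $J+J_C$, so they glue to an element of $Y(\OO/(J\cap J_C))$. The claim follows by induction.

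Taking all cells, we obtain a tuple $\varphi$ in $\OO$ which maps $\widehat S$ into $Y$ and is uniformly close to $f$. The map $g(x)=r(\varphi(x,\lambda(x)))$ is of class $\C^k$ near $S$ and $\K$-regular on $S$. Extend $f$ to a $Y$-valued $\C^l$ map near $S$, and let $\sigma,\tau$ be the maps of a strong dominating spray for $Y$. If $g$ is close enough to $f$, then $h=\tau(g,f)$ is a $\C^l$ map near $S$, and $f=\sigma(g,h)$. As polynomial maps $P$ tend to $h$ in the $\C^l$ topology, the maps $\sigma(g,P)$ give the required approximation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} T. Bagby, L. Bos, N. Levenberg, \emph{Multivariate simultaneous approximation}, Constr. Approx. 18 (2002), 569--577.

\bibitem{Ban1} J. Banecki, \emph{Relative Stone--Weierstrass theorem for mappings between varieties}, arXiv:2408.09233.

\bibitem{Ban2} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

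\bibitem{BaK} J. Banecki, W. Kucharz, \emph{Approximation of maps between real algebraic varieties}, preprint, 2024.

\bibitem{BK0} M. Bilski, W. Kucharz, \emph{Approximation by piecewise-regular maps}, Adv. Math. 375 (2020); arXiv:1903.11564.

\bibitem{BK} M. Bilski, W. Kucharz, \emph{Approximation of maps from algebraic polyhedra to real algebraic varieties}, arXiv:2410.23457.

\bibitem{BM} J. Blanc, F. Mangolte, \emph{Geometrically rational real conic bundles and very transitive actions}, Compos. Math. 147 (2011), 161--187; arXiv:0903.3101.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BoK} J. Bochnak, W. Kucharz, \emph{On approximation of maps into real algebraic homogeneous spaces}, J. Math. Pures Appl. 161 (2022), 111--134.

\bibitem{CLOP} I. Cheltsov, K. Loginov, D. Orlov, Yu. Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

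\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. 373 (1987), 37--107; 374 (1987), 72--168.

\bibitem{Gro} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{Isk} V. A. Iskovskikh, \emph{Rational surfaces with a pencil of rational curves}, Mat. Sb. 74 (1967), 608--638.

\bibitem{Ku} W. Kucharz, \emph{Piecewise-regular maps}, Math. Ann. 372 (2018), 1545--1574.

\bibitem{Sal} D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984), 71--84.

\end{thebibliography}

\end{document}
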